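\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\PrL}{\mathbf{Pr}^{L}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ox}{\otimes}
\newcommand{\oT}{\overline{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

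\title{The Generic Frobenius Object in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated cospans of finite CW complexes, with $k$-arrows of dimension at most
$k$, form the free symmetric monoidal $(\infty,n+1)$-category on a commutative
monoid that satisfies the Frobenius condition and whose multiplication and unit
have $n$-fold right adjoints. In the presence of adjoints, a fully extended
field theory on finite complexes is therefore the same thing as a Frobenius
object.
\end{abstract}

\section{Introduction}

The Frobenius axiom entered the theory of cartesian bicategories with Carboni
and Walters \cite{caw}, as the condition that singles out the discrete objects.
For the general cartesian bicategories of \cite{ckww}, Walters and Wood
\cite{ww} reduced it to the invertibility of one 2-cell and showed that it makes
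an object behave like a groupoid. Read with arrows and 2-cells reversed, their
condition concerns a commutative monoid $A$ whose multiplication $m$ and unit
$u$ have right adjoints. It says that the mate
\begin{equation}\label{frob}
(m\ox A)(A\ox m^*)\longrightarrow m^*m
\end{equation}
of associativity is invertible. In this form it makes sense in any symmetric
monoidal $(\infty,2)$-category, where it has been studied by Neuhauser
\cite{neu} as the abstract form of rigidity for tensor categories.

Much of the interest of the Frobenius law lies in the fact that its generic
models are geometric. A commutative Frobenius algebra generates the category of
2-dimensional cobordisms \cite{kock}. A separable one generates the cospans of
finite sets, and with labelled edges the cospans of graphs \cite{lack,rsw}; a
2-categorical relative is found in \cite{msw}. Barkan and Steinebrunner have
shown that a homotopy coherent commutative Frobenius algebra generates the
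$(\infty,1)$-category of cospans of graphs and homotopy equivalences (see
\cite[Theorem 2.17]{bia} and \cite{biz}). Each of these theorems describes a
single layer of gluing. For gluing in all dimensions at once, the model
statement is the cobordism hypothesis \cite{bad,lur}, which concerns manifolds.
Field theories defined on CW complexes go back to Quinn \cite{qui}, and one may
ask for the corresponding classification of those.

This paper shows that the classifying datum is a Frobenius object. Let $\CW_n$
be the symmetric monoidal $(\infty,n+1)$-category whose objects are finite sets,
whose arrows are cospans with apex a finite graph, whose 2-arrows are cospans of
these with apex a finite 2-complex, and so on up to $n$-complexes. Its
$(n+1)$-arrows are all continuous functions between $n$-complexes that respect
the boundary. Call a commutative monoid \emph{$n$-Frobenius} if (\ref{frob}) is
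invertible and if $m$ and $u$ have right adjoints, as do the units and counits
of these adjunctions, and so on through $n$ stages. We prove (i) that for every
$n$ and every symmetric monoidal higher category $\bK$, symmetric monoidal
functors $\CW_n\to\bK$ are the same as $n$-Frobenius monoids in $\bK$
(Theorem~\ref{main}); and (ii) that cospans with apex a $(d+1)$-complex are
obtained from $d$-complexes by freely adjoining right adjoints, subject to the
Beck--Chevalley condition for an explicit family of squares
(Theorem~\ref{step}). Thus the single condition (\ref{frob}) accounts for all
the relations, in all dimensions, among finite complexes. The natural operations
between the resulting invariants are exactly the continuous functions
(Corollary~\ref{operations}), so that the homotopy groups of spheres are among
the things presented by $m$, $u$ and their adjoints.

The closest earlier results are the universal properties of spans, due to
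Gaitsgory and Rozenblyum \cite{gar} and Macpherson \cite{mac}, and of iterated
spans, due to Stefanich \cite{ste}. Applied to complexes, they classify field
theories only after a value on every complex has been supplied. Neuhauser
\cite{neu} obtains these values from a single rigid algebra when the target is
an $(\infty,2)$-category in which rigid algebras have pushouts. Our target has
any categorical dimension, and need not have any colimits.

The main difficulty appears for $n\geq2$. Finite sets generate spaces freely
under sifted colimits, but $d$-complexes with $d\geq1$ do not, and they are not
closed under pushouts either. We overcome this by resolutions which are connected
enough to be preserved by functions out of $d$-complexes. The plan of first
forming a universal 2-category and then computing its homs with fibrations is
taken from \cite{mac,ste}. The use of Kan extensions to propagate
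Beck--Chevalley conditions also occurs in \cite{ste}, and the induction on
dimension is modelled on \cite{lur}. The cobordism hypothesis itself is not used.

\section{Preliminaries}

\subsection{}\label{maps}
We write \emph{$r$-category} for $(\infty,r)$-category and \emph{category} for
1-category. Diagrams and colimits are homotopy coherent. The $r$-categories form
a cartesian closed category $\Cat_r$, and an $(r+1)$-category is a category
enriched in $\Cat_r$ \cite{geh}. The inclusion $\Cat_r\to\Cat_{r+1}$, which we
use silently, has a right adjoint. A symmetric monoidal $r$-category is a
commutative monoid in $\Cat_r$. We write $\Hom$ for spaces of arrows or functors,
and $\Hom^{\ox}$ for spaces of symmetric monoidal functors. Higher morphisms are
called $k$-arrows, the word \emph{cell} being kept for topology.

As in \cite{ww}, a $k$-arrow $f$ is a \emph{map} if it has a right adjoint
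$f^*$. Every $k$-arrow is a \emph{$0$-map}, and a \emph{$(j+1)$-map} is a map
whose unit and counit are $j$-maps. Equivalences are $j$-maps. Functors preserve
$j$-maps, and hence so do whiskering by a lower arrow and tensoring with an
object. The unit and counit of a composite adjunction are composites of whiskered
units and counits, so by induction on $j$ a composite of $j$-maps is a $j$-map.

\subsection{}\label{exact}
We regard a commutative square
\[
\begin{array}{ccc}
Y&\xrightarrow{\ y\ }&Y'\\[2pt]
{\scriptstyle h}\big\downarrow\ &&\ \big\downarrow{\scriptstyle h'}\\[2pt]
Z&\xrightarrow[\ z\ ]{}&Z'
\end{array}
\]
as an arrow $(y,z)\colon h\to h'$, with \emph{bottom edge} $z$. If $h$ and $h'$
are maps, the square is \emph{exact} when it satisfies the Beck--Chevalley
condition, that is, when its mate $yh^*\to h'^*z$ is invertible. Mates respect
pasting in both directions, so exact squares are closed under both. If
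$\theta\colon L\to L'$ is a natural transformation between functors of
2-categories and $\alpha$ is a map, then the naturality square
$L\alpha\to L'\alpha$ is exact, its mate being the naturality isomorphism at
$\alpha^*$.

\subsection{}\label{cospans}
Let $\bD$ be a category with pushouts. The 2-category $\Cosp\,\bD$ has the
objects of $\bD$, its hom from $X$ to $Y$ is the category of cospans
$X\to Z\leftarrow Y$, and composition is by pushout. An arrow $f\colon X\to Y$
of $\bD$ gives the map $X\to Y=Y$, whose right adjoint is the reversed cospan.
The restriction of $\Cosp\,\bD(X,-)$ to $\bD$ classifies the fibration which
sends $X\to Z\leftarrow Y$ to $Y$. Here $f$ acts by pushout and $f^*$ by
restriction. We use the following theorem of \cite{gar,mac,ste}, dualized from
spans.

\begin{quote}\itshape
For any 2-category $\bK$, restriction identifies $\Hom(\Cosp\,\bD,\bK)$ with the
space of functors $\bD\to\bK$ that send all arrows to maps and all pushout
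squares to exact squares.
\end{quote}

We also use the iterated construction \cite{hau}, \cite[\S4]{ste}. We have
$\Cosp_0\bD=\bD$, while $\Cosp_{n+1}\bD$ has the objects of $\bD$ and has as its
homs $\Cosp_n$ of the categories of cospans. There are inclusions
$\Cosp_n\bD\to\Cosp_{n+1}\bD$, given on homs by the preceding inclusions. If
$\bD$ has finite colimits, all of this is symmetric monoidal under coproduct.

\subsection{}\label{complexes}
A \emph{complex} is a space equivalent to a finite CW complex. It is a
\emph{$k$-complex} if the latter can be chosen of dimension at most $k$; the only
$(-1)$-complex is empty. \emph{Function} means continuous function. By cellular
approximation and mapping cylinders, any function $B\to Z$ from a $(k-1)$-complex
to a $k$-complex is, up to equivalence, the attachment of finitely many cells of
dimension at most $k$, in order of dimension. In particular a pushout of two
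$k$-complexes over a $(k-1)$-complex is a $k$-complex.

A function is \emph{$d$-connected} if its homotopy fibres are $(d-1)$-connected
(nonempty, for $d=0$). Attaching cells of dimension greater than $d$ gives a
$d$-connected function. Such functions are stable under pushout, and lifts along
them extend over cells of dimension at most $d$.

For a $(d-1)$-complex $\partial$, let $\bD_\partial$ be the category of complexes
under $\partial$, and $\bC^d_\partial$ its full subcategory of $d$-complexes. Let
\[
\bG^d_\partial\subset\Cosp\,\bD_\partial
\]
have the objects of $\bC^d_\partial$, the cospans whose apex is a
$(d+1)$-complex, and all 2-arrows between these.

Let $\CW_n\subset\Cosp_n\bD_\emptyset$ be obtained by allowing, for each
$k\leq n$, only the $k$-arrows whose apex is a $k$-complex, and all
$(n+1)$-arrows between those that remain. By the remark on pushouts it is a
symmetric monoidal $(n+1)$-category. Thus $\CW_0$ is the category $\Fin$ of
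finite sets, and $\CW_0\to\CW_1$ is $\bC^0_\emptyset\to\bG^0_\emptyset$. For
$d\geq1$, the inclusion $\CW_d\to\CW_{d+1}$ is essentially surjective on
$k$-arrows for $k<d$, and its effects on $d$-fold homs are the inclusions
\[
\bC^d_\partial\longrightarrow\bG^d_\partial .
\]
Here $\partial$ is the boundary of a parallel pair of $(d-1)$-arrows. If these
are $X$ and $Y$, with common boundary $\partial'$, then
$\partial=X\sqcup_{\partial'}Y$.

\subsection{}
Call a functor $e\colon\bA\to\bB$ \emph{epic} if
$\Hom(\bB,\bK)\to\Hom(\bA,\bK)$ is an inclusion of components for every $\bK$.
The right adjoints of \ref{maps} show that the categorical dimension allowed for
$\bK$ is immaterial. The following formal lemma lets us work one hom at a time.

\begin{lemma}\label{epic}
Let $e\colon\bA\to\bB$ be a functor.
\begin{enumerate}
\item[(1)] If $e$ is essentially surjective and epic on homs, then $e$ is epic.
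A functor out of $\bA$ then extends along $e$ if and only if each of its effects
on homs extends.
\item[(2)] If $e$ is epic and symmetric monoidal, then
$\Hom^\ox(\bB,\bK)\to\Hom^\ox(\bA,\bK)$ is the inclusion of the components whose
underlying functors extend.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite products of epics are epic, since $\Cat_r$ is cartesian closed. Consider a
pointwise epic transformation $A\to B$ of diagrams $J\to\Cat_r$, and a third
diagram $K$. The space of transformations $B\to K$ is a limit, over the arrows
$i\to j$ of $J$, of the spaces $\Hom(B_i,K_j)$. Each of these is a union of
components of $\Hom(A_i,K_j)$. So the limit is the union of those components of
the space of transformations $A\to K$ for which every $A_i\to K_i$ extends.

For (2), let $J$ be the category of finite pointed sets. For (1), let $S$ be the
space of objects of $\bA$, and fix a function from $S$ to the objects of $\bK$.
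Pulled back to $S$, the three enriched categories are diagrams indexed by finite
sequences in $S$, with products of homs as values. As $e$ is essentially
surjective, functors out of $\bB$ are the same as functors out of its pullback
\cite[\S\S4--5]{geh}.
\end{proof}

\section{Cospans of Complexes}

In this section $d\geq0$ and a $(d-1)$-complex $\partial$ are fixed, and we write
$\bC$, $\bD$, $\bG$ for $\bC^d_\partial$, $\bD_\partial$, $\bG^d_\partial$. An
object of $\bD$ \emph{under} a complex $W$ means a complex under
$\partial\sqcup W$.

\begin{definition}\label{elementary}
An \emph{elementary datum} is a complex $W$ with a function $a\to a'$ under $W$,
of one of the following kinds:
\begin{enumerate}
\item[(I)] $W=a=S^{j-1}$ and $a'=\pt$, where $0\leq j\leq d$;
\item[(II)] $W=a'=\pt$ and $a=S^d$.
\end{enumerate}
For $Y$ under $W$ put $h_Y\colon Y\sqcup_Wa\to Y\sqcup_Wa'$. Thus $h_Y$ attaches a
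$j$-cell in case (I), and is the collapse $Y\vee S^d\to Y$ in case (II). An
\emph{elementary square} is the square $h_\Gamma\to h_{\Gamma'}$ induced by an
arrow $\Gamma\to\Gamma'$ of $\bC$ under $W$. A functor from $\bC$ to a 2-category
is \emph{admissible} if it sends arrows to maps and elementary squares to exact
squares.
\end{definition}

Elementary squares are pushouts in $\bD$ which lie in $\bC$. So the inclusion
$\bC\to\bG$ is admissible.

\begin{theorem}\label{step}
For every 2-category $\bK$, restriction along $\bC\to\bG$ identifies
$\Hom(\bG,\bK)$ with the space of admissible functors $\bC\to\bK$.
\end{theorem}

The proof occupies the rest of the section. We first extend admissible functors
with presentable values to all of $\bD$, and then use this to compute the homs of
the universal admissible functor.

A \emph{resolution} of $Y$ in $\bD$ is a simplicial object $Y_\bullet$ of $\bD$
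with geometric realization $Y$, such that each $Y_p\to Y$ is $d$-connected.

\begin{lemma}\label{realize}
If $Y_\bullet$ is a resolution of $Y$ and $\Gamma$ is in $\bC$, then
$|\Hom_\bD(\Gamma,Y_\bullet)|\to\Hom_\bD(\Gamma,Y)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $B$ be a space with a function to $Y_\bullet$, let $\Gamma$ be obtained from
$B$ by attaching finitely many cells of dimension at most $d$, and let
$g\colon\Gamma\to Y$ be a function under $B$. Write $L_p(\Gamma,B)$ for the space
of lifts of $g$ to $Y_p$ under $B$. Colimits of spaces are stable under pullback,
so it suffices to show that $|L_\bullet(\Gamma,B)|$ is contractible; the lemma is
the case $B=\partial$.

We use induction on the largest dimension $k$ of an attached cell, and then on
the number of $k$-cells. If there are no cells the claim is trivial. For
$\Gamma=\Gamma_0\cup e^k$ we have
\[
L_p(\Gamma,B)=L_p(\Gamma_0,B)\times_{L_p(S^{k-1},\emptyset)}L_p(D^k,\emptyset).
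\]
Here $L_p(D^k,\emptyset)$ is a fibre $F_p$ of $Y_p\to Y$, so its realization is
contractible, and $L_p(S^{k-1},\emptyset)\simeq\Hom(S^{k-1},F_p)$. If $k=0$ the
pullback is a product. If $k\geq1$, then $F_p$ and $\Hom(S^{k-1},F_p)$ are
connected, because $F_p$ is $(d-1)$-connected and $k\leq d$. Realization
preserves products, and it preserves a pullback of simplicial spaces when the
base and one of the factors are levelwise connected \cite[Theorem B.4]{bof}. The
realizations of $L_\bullet(\Gamma_0,B)$ and $L_\bullet(S^{k-1},\emptyset)$ are
contractible by induction, and the claim follows.
\end{proof}

\begin{lemma}\label{bar}
Let $k>d$ and $S=S^{k-1}$, and let $Y$ in $\bD$ be under $S$. Point $Y$ by the
image of the base point of $S$. The bar construction
\[
B_p=(Y\vee S^{\vee p})\vee S
\]
is a resolution of $Y$ under the last copy of $S$, and
$B_p\sqcup_S\pt=Y\vee S^{\vee p}$ is a resolution of $Y\cup e^k$.
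\end{lemma}

\begin{proof}
This is the usual bar construction for the pushout $Y\sqcup_SS=Y$ of pointed
spaces. It lies under $Y$, and so under $\partial$. The augmentation $B_p\to Y$
is a retraction of the inclusion $Y\to B_p$, which attaches $(k-1)$-cells and is
therefore $(k-2)$-connected. Hence $B_p\to Y$ is $(k-1)$-connected, and
$k-1\geq d$. Pushout along $S\to\pt$ preserves realizations and $d$-connected
functions.
\end{proof}

\subsection{}
Let $\PrL$ be the 2-category of presentable categories and cocontinuous functors.
Its maps are the functors whose right adjoints are cocontinuous. Its colimits
are the limits of the corresponding diagrams of right adjoints
\cite[\S5.5.3]{htt}. Fix an admissible $T\colon\bC\to\PrL$ and let
\[
\oT\colon\bD\to\PrL,\qquad
\oT Y=\operatorname*{colim}_{\Gamma\to Y}\,T\Gamma
\]
be its left Kan extension. It agrees with $T$ on $\bC$. Until the end of
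Proposition~\ref{extend}, a square in $\bD$ is called exact if its image under
$\oT$ is exact, and we suppress $\oT$ when writing mates.

\begin{lemma}\label{rules}
The functor $\oT$ has the following properties.
\begin{enumerate}
\item[(1)] Every $\oT f$ is a map. Its right adjoint is conservative if $f$ is
$d$-connected.
\item[(2)] Let $\sigma\colon h\to h'$ and $\tau\colon h'\to h''$ be squares. If
$\sigma$ and $\tau\sigma$ are exact and the bottom edge of $\sigma$ is
$d$-connected, then $\tau$ is exact.
\item[(3)] Let $(x,y)\colon g\to g'$ and $(y,z)\colon h\to h'$ be squares. If
$(x,y)$ and $(x,z)\colon hg\to h'g'$ are exact and $g'$ is $d$-connected, then
$(y,z)$ is exact.
\item[(4)] Let $h_\bullet\colon Y_\bullet\to Z_\bullet$ be an arrow between
resolutions, with realization $h\colon Y\to Z$. If all the structural squares
$h_p\to h_q$ are exact, then so is $h_0\to h$.
\end{enumerate}
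\end{lemma}

\begin{proof}
(1) The category $\oT Y$ is the limit of the $T\Gamma$ along right adjoints, and
these are cocontinuous. So the projections $\oT Y\to T\Gamma$ are cocontinuous
and jointly conservative. For $f\colon Y\to Y'$, the right adjoint $f^*$ followed
by the projection at $\Gamma\to Y$ is the projection at the composite
$\Gamma\to Y'$. Hence $f^*$ is cocontinuous. If $f$ is $d$-connected, every
$\Gamma\to Y'$ in $\bD$ with $\Gamma$ in $\bC$ lifts to $Y$, so $f^*$ is
conservative.

(2) Let $z$ be the bottom edge of $\sigma$. By pasting, the mate of $\tau$ becomes
invertible on precomposition with $z$. Since $z^*$ is conservative, the image of
$z$ generates its codomain under colimits. The mate of $\tau$ is a transformation
between cocontinuous functors, so it is invertible.

(3) The mate of $(x,z)$ is the composite
$xg^*h^*\to g'^*yh^*\to g'^*h'^*z$. The composite and its first factor are
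invertible, and $g'^*$ is conservative.

(4) The functor $\oT$ is the restricted Yoneda functor from $\bD$ to presheaves on
$\bC$, followed by the cocontinuous extension of $T$. By Lemma~\ref{realize} it
sends resolutions to colimit diagrams. Thus $h^*$ is the limit of the $h_p^*$.
By (1) all the right adjoints involved have further right adjoints. A square
$(y,z)\colon h\to h'$ is exact if and only if the square
$(z^*,y^*)\colon h'^*\to h^*$ is, since the two mates are conjugate. Now apply
\cite[Corollary 4.7.4.18]{ha}: a limit of left adjoint functors along exact
squares is a left adjoint, and the projection squares are exact.
\end{proof}

\begin{lemma}\label{low}
For every elementary datum and every arrow $Y\to Y'$ of $\bD$ under $W$, the
square $h_Y\to h_{Y'}$ is exact.
\end{lemma}

\begin{proof}
Say that $Y$ is \emph{settled} if $h_\Gamma\to h_Y$ is exact for every
$\Gamma\to Y$ under $W$ with $\Gamma$ in $\bC$. The objects of $\bC$ are settled,
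because $T$ is admissible.

Give $Y$ a finite cell structure. As $\partial\sqcup W$ is a $d$-complex, we may
suppose that it is sent into the $d$-skeleton $\Gamma$ of $Y$. The inclusion
$\Gamma\to Y$ is $d$-connected, and so is its pushout
$\Gamma\sqcup_Wa'\to Y\sqcup_Wa'$. Hence, if $Y$ and $Y'$ are settled, every
$h_Y\to h_{Y'}$ is exact by Lemma~\ref{rules}(2).

It remains to prove that every $Y$ is settled. We use induction on the dimension
$k$ of its cell structure and then on the number of $k$-cells, the case $k\leq d$
being known. Write $Y=Y^-\cup e^k$ with $k>d$. Lemma~\ref{bar} gives a resolution
$Y_\bullet$ of $Y$ under $\partial\sqcup W$, with terms
$Y^-\vee(S^{k-1})^{\vee p}$. These are settled by induction, so all the squares
$h_{Y_p}\to h_{Y_q}$ are exact. Applying $-\sqcup_Wa$ and $-\sqcup_Wa'$ to
$Y_\bullet$ gives resolutions. So $h_{Y_0}\to h_Y$ is exact by
Lemma~\ref{rules}(4).

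Finally, any $\Gamma$ in $\bC$ under $W$ is obtained from $\partial\sqcup W$ by
attaching cells of dimension at most $d$. For $d\geq1$ this holds because
$\partial\sqcup W$ is a $(d-1)$-complex. For $d=0$ it holds because
$\partial\sqcup W$ is empty or a point. Therefore any $\Gamma\to Y$ lifts to $Y_0$
under $\partial\sqcup W$, and $h_\Gamma\to h_Y$ is a composite of two exact
squares.
\end{proof}

\begin{proposition}\label{extend}
The functor $\oT$ sends every pushout square of $\bD$ to an exact square.
\end{proposition}

\begin{proof}
For $Y$ under $S^{k-1}$, write $c_Y\colon Y\to Y\cup e^k$. Call an arrow
$Y\to Y'$ under $S^{k-1}$ \emph{good} if the square $c_Y\to c_{Y'}$ is exact.
Equivalences and composites of good arrows are good. Every arrow of $\bD$ is a
finite composite of cell attachments, so it suffices to show, for each $k$, that
all arrows under $S^{k-1}$ are good.

For $k\leq d$ this is Lemma~\ref{low} in case (I). Let $k>d$, assume the claim for
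$k-1$, and put $S=S^{k-1}$. For pointed $Y$ we regard $Y\vee S$ as lying under
$S$, so that $c_{Y\vee S}$ is the collapse $Y\vee S\to Y$. There are four steps.

(a) \emph{For pointed $f\colon Y\to Y'$, the arrow $f\vee S$ is good.} If $k=d+1$
this is Lemma~\ref{low} in case (II). If $k>d+1$, the inclusion
$g_Y\colon Y\to Y\vee S$ attaches a $(k-1)$-cell. So it is $d$-connected, and
$g_Y\to g_{Y'}$ is exact by induction. Since $c_{Y\vee S}\,g_Y$ is the identity,
Lemma~\ref{rules}(3) applies.

(b) \emph{The fold $\nabla_Y\colon(Y\vee S)\vee S\to Y\vee S$ is good.} Suppose
that $k\geq2$. Let $s$ be the shear equivalence of $S\vee S$, which is the pinch
function on the first summand and fixes the second. Then $\nabla_Y$ is the
equivalence $Y\vee s$ followed by $c_{Y\vee S}\vee S$, and the latter is good
by (a).

Suppose that $k=1$, so that $d=0$. First let $Y$ be a finite set with base point
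$y$, and write $(Y\vee S)\vee S=Y\sqcup\{v,w\}$. In the square belonging to
$\nabla_Y$, the top edge identifies $v$ with $w$ and the vertical arrows identify
$y$ with $w$. This is an elementary square of kind (II), if we take $w$ as base
point and $y$ as the point to be collapsed. For general $Y$, let
$i\colon\Gamma\to Y$ be a 0-skeleton containing the base point. Then
\[
\nabla_Y\circ((i\vee S)\vee S)=(i\vee S)\circ\nabla_\Gamma
\]
is good. The arrow $(i\vee S)\vee S$ is good by (a), and the bottom edge
$i\vee S$ of its square is 0-connected. So $\nabla_Y$ is good by
Lemma~\ref{rules}(2).

(c) \emph{Every arrow $\psi\colon Y\vee S\to Y'\vee S$ under $S$ is good.} Indeed
$\psi=\nabla_{Y'}\circ(\psi|_Y\vee S)$.

(d) \emph{Every arrow $f\colon Y\to Y'$ under $S$ is good.} All the structural
arrows of the resolution $B_\bullet$ of Lemma~\ref{bar} are good by (c). By that
lemma and Lemma~\ref{rules}(4), the augmentation $e_Y\colon Y\vee S\to Y$ is good.
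The bottom edge of its square is $Y\to Y\cup e^k$, which is $d$-connected. As
$fe_Y=e_{Y'}(f\vee S)$ is good, so is $f$, by Lemma~\ref{rules}(2).
\end{proof}

\subsection{}\label{free}
There is a small 2-category $\bF$ with a functor $\bC\to\bF$ which identifies
$\Hom(\bF,\bK)$ with the space of admissible functors, for every $\bK$. To
construct it, take a pushout of $\bC$ along one copy of the inclusion of the free
arrow into the free adjunction for each arrow of $\bC$. Then invert the mates of
the elementary squares. The stated property holds because an adjunction is
determined, up to contractible choice, by its left adjoint \cite{riv}. The
identity of $\bF$ factors through the full sub-2-category on the image of $\bC$,
so $\bC\to\bF$ is essentially surjective.

The inclusion $\bC\to\bG$ induces an essentially surjective functor
$\iota\colon\bF\to\bG$. We must show that $\iota$ is an equivalence on homs.

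Fix $X$ and $Y$ in $\bC$, and let $B=X\sqcup_\partial Y$, a $d$-complex. Then
$\bG(X,Y)$ is the category of $(d+1)$-complexes under $B$. Each such $Z$ is a
pushout of $d$-complexes under $B$,
\begin{equation}\label{present}
\begin{array}{ccc}
N&\xrightarrow{\ v\ }&V'\\[2pt]
{\scriptstyle w}\big\downarrow\ &&\big\downarrow\\[2pt]
V&\longrightarrow&Z .
\end{array}
\end{equation}
For this, let $V$ be $B$ together with the relative cells of dimension at most
$d$. Let $N$ be $B$ together with a disjoint $d$-sphere for each remaining cell,
and let $V'$ be $B$ together with a disjoint point for each. With
$x\colon X\to V'$ and $y\colon Y\to N$ the structural arrows, we have
\begin{equation}\label{zigzag}
Z\simeq y^*\,w^*\,w\,v^*\,x\qquad\text{in }\bG(X,Y).
\end{equation}
Hence $\iota$ is essentially surjective on homs.

\begin{lemma}\label{retract}
For each $X$ in $\bC$ there is a natural transformation
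$\rho\colon\bG(X,\iota-)\to\bF(X,-)$ of functors of 2-categories $\bF\to\Cat_1$,
with $\rho\iota\simeq1$.
\end{lemma}

\begin{proof}
Let $\cP\colon\Cat_1\to\PrL$ be free cocompletion, a functor of 2-categories, and
let $\mathsf{y}$ be the natural Yoneda embedding. The restriction $T$ of
$\cP\bF(X,-)$ to $\bC$ is admissible. By Lemma~\ref{rules}(1),
Proposition~\ref{extend} and the theorem of \ref{cospans}, its Kan extension
$\oT$ extends to a functor $\widetilde T\colon\Cosp\,\bD\to\PrL$. The functors
$\widetilde T\iota$ and $\cP\bF(X,-)$ agree on $\bC$, so they agree on $\bF$.

By the Yoneda lemma for 2-categories \cite{hin}, the object $\mathsf{y}(1_X)$ of
$\widetilde TX$ determines a transformation $\Cosp\,\bD(X,-)\to\widetilde T$. It
restricts to a transformation $\rho\colon\bG(X,\iota-)\to\cP\bF(X,-)$. Now
$\rho\iota$ and $\mathsf{y}$ agree at $1_X$, so they are equivalent. Since $\iota$
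is essentially surjective on homs, $\rho$ takes representable values, and so
factors through the fully faithful $\mathsf{y}$.
\end{proof}

\begin{lemma}\label{rigid}
Let $E$ be a natural endomorphism of $\bG(X,\iota-)\colon\bF\to\Cat_1$ with
$E(1_X)\simeq1_X$. Then each component of $E$ is fully faithful.
\end{lemma}

\begin{proof}
Let $\cH\to\bC$ be the cocartesian fibration classified by the restriction of
$\bG(X,-)$ to $\bC$. Its objects are the cospans $X\to Z\leftarrow Y$ of $\bG$. It
is also a cartesian fibration. Being natural on $\bF$, the transformation $E$
commutes with each $f$ and $f^*$, compatibly with units and counits. So it induces
an endofunctor of $\cH$ over $\bC$ which preserves both cocartesian and cartesian
arrows.

Let $\cH_0\subset\cH$ consist of the cospans with apex in $\bC$. We use the
description of free fibrations as comma categories \cite[Theorem 4.5]{ghn}. The
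projection $\bC_{X/}\to\bC$ is the free cocartesian fibration on $X$, and
$s(X\to Z)=(X\to Z=Z)$ is the cocartesian functor $\bC_{X/}\to\cH$ determined by
$1_X$. Hence $Es\simeq s$. Next, $\cH_0\to\bC$ is the free cartesian fibration on
$\bC_{X/}\to\bC$, and its inclusion in $\cH$ is the cartesian functor determined
by $s$. Hence the restriction of $E$ to $\cH_0$ is equivalent, over $\bC$, to the
inclusion.

Fix $Y$, and let $B=X\sqcup_\partial Y$ as before. The functor $U$ from
$\bG(X,Y)$ to spaces which takes the apex is corepresented by $B\sqcup\pt$, and
this object lies in $\cH_0$. We obtain a natural transformation
\[
\theta_Z\colon UZ=\Hom(B\sqcup\pt,Z)\longrightarrow
\Hom(E(B\sqcup\pt),EZ)\simeq UEZ ,
\]
which is invertible when $Z$ lies in $\cH_0$.

For general $Z$ consider the square (\ref{present}). Regard $v$ as an arrow of
$\bG(X,N)$, from $X\to N=N$ to $X\to V'\leftarrow N$. Then (\ref{present}) is the
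image under $y^*$ of the naturality square at $v$ of the unit $1\to w^*w$. So $E$
carries it to the image under $y^*$ of the naturality square of the same unit at
$Ev$. On apexes $w^*w$ is $-\sqcup_NV$, so any square of this kind is a pushout of
spaces. Thus both $U$ and $UE$ send (\ref{present}) to a pushout. As $\theta$ is
invertible at $N$, $V$ and $V'$, it is invertible at $Z$.

Both $B$ and $EB\simeq B$ are initial in $\bG(X,Y)$. Therefore $U$ identifies
$\Hom(Z,Z')$ with the space of functions $UZ\to UZ'$ under $UB$, and identifies
$\Hom(EZ,EZ')$ with the space of functions $UEZ\to UEZ'$ under $UEB$. Under these
identifications the effect of $E$ is conjugation by the natural equivalence
$\theta$.
\end{proof}

Apply Lemma~\ref{rigid} to $E=\iota\rho$. On each hom, both $\rho\iota$ and
$\iota\rho$ are fully faithful, and hence so is $\iota$. By \ref{free}, $\iota$ is
then an equivalence, and Theorem~\ref{step} is proved.

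\section{Frobenius Objects in Higher Categories}

Let $\bK$ be a symmetric monoidal $r$-category, for any $r$. A commutative monoid
$(A,m,u)$ in $\bK$ is the same as a symmetric monoidal functor $\Fin\to\bK$
\cite[\S2.2.4]{ha}. Here $A$ is the image of the point, while $m$ and $u$ are the
images of $S^0\to\pt$ and $\emptyset\to\pt$.

\begin{definition}
For $n\geq1$, a commutative monoid is \emph{$n$-Frobenius} if $m$ and $u$ are
$n$-maps and the associativity square $(m\ox A,m)\colon A\ox m\to m$ is exact,
which is to say that (\ref{frob}) is invertible.
\end{definition}

Each object of a cartesian bicategory is a commutative comonoid whose structural
arrows are maps. Reversing both arrows and 2-cells makes it a commutative monoid
with the same property, and turns the 2-cell $\delta_0$ of
\cite[Definition 3.1]{ww} into (\ref{frob}). So the Frobenius objects of \cite{ww}
belong to the case $n=1$.

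For larger $n$ the definition asks for more adjoints, but for no further
Beck--Chevalley conditions. The next lemma explains why none are needed.

\begin{lemma}\label{automatic}
Let $\Phi\colon\CW_d\to\bK$ be a symmetric monoidal functor which sends all
$(d+1)$-arrows to maps. If $d=0$, suppose also that \textup{(\ref{frob})} is
invertible. Then the effect of $\Phi$ on each $d$-fold hom $\bC^d_\partial$ is
admissible.
\end{lemma}

\begin{proof}
Let $d=0$. An elementary square of kind (I) is sent to the naturality square, at
$u$, of a transformation $\Phi\gamma\ox-$. It is exact by \ref{exact}. A square of
kind (II) is induced by a function $\gamma$ between finite pointed sets. We may
factor $\gamma$ into pointed functions of two sorts: those of the form
$\gamma_0\sqcup\pt$, and those which identify just one point with the base point.
The first sort gives the naturality square of $\Phi\gamma_0\ox-$ at $m$. The second
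gives the associativity square tensored with an object. Both are exact.

Let $d\geq1$. Then $\bC^d_\partial=\bG^{d-1}_{\partial'}(X,Y)$, where
$\partial=X\sqcup_{\partial'}Y$ and $\bG^{d-1}_{\partial'}$ is a $(d-1)$-fold hom
of $\CW_d$. In any elementary datum $W$ is a $(d-1)$-complex, so $X\sqcup W$ is an
object of $\bG^{d-1}_{\partial'}$. The function $a\to a'$ gives a 2-arrow $\alpha$
between the cospans
\[
X\to X\sqcup a\leftarrow X\sqcup W\qquad\text{and}\qquad
X\to X\sqcup a'\leftarrow X\sqcup W .
\]
An arrow $\Gamma\to\Gamma'$ of $\bC^d_\partial$ under $W$ is a 2-arrow $\beta$
between cospans from $X\sqcup W$ to $Y$. The whiskering of $\alpha$ by $\Gamma$ is
$h_\Gamma$, and the elementary square is the interchange square of $\alpha$ and
$\beta$. Its image is the naturality square of
\[
\Phi\beta\circ-\;\colon\;\Phi\Gamma\circ-\;\longrightarrow\;\Phi\Gamma'\circ-
\]
at the map $\Phi\alpha$. This is exact by \ref{exact}.
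\end{proof}

\begin{theorem}\label{main}
Let $n\geq1$. The point is an $n$-Frobenius monoid in $\CW_n$. For every symmetric
monoidal $r$-category $\bK$, evaluation at the point is an equivalence
\[
\Hom^\ox(\CW_n,\bK)\;\xrightarrow{\ \simeq\ }\;
\{\,n\text{-Frobenius monoids in }\bK\,\},
\]
where the right side is a union of components of the space of commutative monoids
in $\bK$.
\end{theorem}

\begin{proof}
For $d<n$, each $(d+1)$-arrow of $\CW_d$ has a right adjoint in $\CW_{d+1}$, with
unit and counit that are $(d+2)$-arrows of $\CW_{d+1}$. By descending induction on
$d$, it is an $(n-d)$-map in $\CW_n$. In particular $m$ and $u$ are $n$-maps. The
associativity square is an elementary square of kind (II), so it is exact in
$\CW_1$. Thus the point is $n$-Frobenius, and so is its image under any symmetric
monoidal functor.

By Theorem~\ref{step} each $\bC^d_\partial\to\bG^d_\partial$ is epic. By
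\ref{complexes} and $d$ applications of Lemma~\ref{epic}(1), so is
$\CW_d\to\CW_{d+1}$. Lemma~\ref{epic}(2) now shows that
$\Hom^\ox(\CW_n,\bK)\to\Hom^\ox(\Fin,\bK)$ is an inclusion of components.

It remains to extend a given $n$-Frobenius monoid $\Phi_0\colon\Fin\to\bK$. We
prove, by induction on $d\leq n$, that it extends to a symmetric monoidal functor
$\Phi_d\colon\CW_d\to\bK$ which sends all $(d+1)$-arrows to $(n-d)$-maps. For
$d=0$, every function between finite sets is a composite of bijections and of
functions $1\sqcup m$ and $1\sqcup u$, so \ref{maps} applies.

Suppose that we have $\Phi_d$, with $d<n$. By Lemma~\ref{automatic} its effect on
each $\bC^d_\partial$ is admissible. By Theorem~\ref{step} this extends to
$\bG^d_\partial$, and by Lemma~\ref{epic} the extensions assemble to a symmetric
monoidal functor $\Phi_{d+1}$.

The $(d+2)$-arrows of $\CW_{d+1}$ are the 2-arrows of the various
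$\bG^d_\partial$. Let $\bG'\subset\bG^d_\partial$ have the same objects and arrows,
and those 2-arrows which $\Phi_{d+1}$ sends to $(n-d-1)$-maps. By \ref{maps} this
is a sub-2-category containing the invertible 2-arrows. It contains the unit and
counit of $f\dashv f^*$ for each $f$ in $\bC^d_\partial$, because $\Phi_df$ is an
$(n-d)$-map. So $\bC^d_\partial\to\bG'$ is admissible. By Theorem~\ref{step} the
identity of $\bG^d_\partial$ factors through $\bG'$. Hence $\bG'=\bG^d_\partial$,
which completes the induction.
\end{proof}

\subsection{}
By an $(\infty,\infty)$-category we mean a sequence of $r$-categories, each
obtained from the next by discarding the non-invertible $(r+1)$-arrows. It
\emph{has adjoints} if all its $k$-arrows, for $k\geq1$, have left and right
adjoints. Let $\CW_\infty$ be the colimit of the $\CW_n$. Its $k$-arrows, for
every $k$, are the $k$-fold cospans with the dimension bounds of
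\ref{complexes}.

\begin{corollary}
$\CW_\infty$ is the free symmetric monoidal $(\infty,\infty)$-category with
adjoints on a commutative monoid for which \textup{(\ref{frob})} is invertible.
\end{corollary}

\begin{proof}
If $\bK$ has adjoints, then every arrow of $\bK$ is an $n$-map for every $n$. By
Theorem~\ref{main},
$\Hom^\ox(\CW_\infty,\bK)=\lim_n\Hom^\ox(\CW_n,\bK)$ is then the space of
commutative monoids satisfying the stated condition.

We must also show that $\CW_\infty$ has adjoints. An arrow $f$ of
$\bC^d_\partial$ is a 2-map in $\CW_\infty$, so the unit $\eta$ and counit
$\epsilon$ of $f\dashv f^*$ have right adjoints. Passing to right adjoints in the
triangle identities shows that $\epsilon^*$ and $\eta^*$ are the unit and counit
of an adjunction $f^*\dashv f$. By (\ref{zigzag}), every $(d+1)$-arrow is a
composite of arrows of the forms $f$ and $f^*$, and so has both adjoints.
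\end{proof}

\subsection{}
Write $\Omega^n\bK$ for the category of those $n$-arrows of $\bK$ whose sources and
targets are iterated identities on the unit object. By construction
$\Omega^n\CW_n$ is the category of all $n$-complexes. So an $n$-Frobenius monoid
$A$ in $\bK$ assigns to each $n$-complex $Z$ an object $Z(A)$ of $\Omega^n\bK$,
functorially in $Z$. It is built from $m$, $u$ and their iterated adjoints by
following a cell decomposition of $Z$, and it depends only on the homotopy type.

\begin{corollary}\label{operations}
For $n$-complexes $Z$ and $Z'$, the space of arrows $Z(A)\to Z'(A)$ that are
natural in the pair $(\bK,A)$ is the space of continuous functions $Z\to Z'$. In
particular, $Z(A)$ and $Z'(A)$ are naturally equivalent if and only if $Z$ and
$Z'$ are homotopy equivalent.
\end{corollary}

\begin{proof}
The space in question is the limit of $\Hom(Z(A),Z'(A))$ over the category of
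pairs $(\bK,A)$, with $\bK$ a small symmetric monoidal $(n+1)$-category. By
Theorem~\ref{main} this category has the initial object $(\CW_n,\pt)$, and the
limit is the value there.
\end{proof}

For example, the natural operations $\pt(A)\to S^n(A)$ form the space $S^n$. For
connected $Z$, the natural operations $S^1(A)\to Z(A)$ are classified up to
homotopy by the conjugacy classes of $\pi_1Z$. This group is free when $n=1$, and
is an arbitrary finitely presented group as soon as $n\geq2$.

\end{document}
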